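\documentclass[10pt]{article}
\usepackage[hmargin=1in,height=9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{eg}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\oE}{\overline{\mathscr{E}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\dd}{\mathbf{d}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\ga}{\gamma}
\newcommand{\wh}{\widehat}
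\newcommand{\ol}{\overline}
\newcommand{\no}{\smallskip\noindent}

\title{\bf Optimal Pairs for Stopping with Random Maturity\\ under Nonlinear Expectations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bayraktar and Yao that
$\sup_{(\hP,\ga)}\E_\hP[\sY_{\ga\wedge\tau_0}]$ is attained, where $\hP$ ranges over a weakly compact set of probabilities, $\ga$ is a stopping time and $\tau_0$ is a hitting time. The proof takes a few lines and also identifies their optimal stopping time. It rests on the observation that one of their hypotheses, a H\"older bound with exponent larger than $1$, forces the payoff to be constant. This hypothesis cannot be discarded: an example shows that the theorem is false once the exponent $1$ is allowed.

We then prove an existence theorem that does cover non-constant payoffs. A weak limit of joint laws of the path and the stopping time yields an optimal pair for every bounded upper semicontinuous payoff. This settles the random maturity problem under a one-sided condition at $\tau_0$ that is strictly weaker than the H\"older bound.
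\end{abstract}

\section{Introduction}

We revisit the optimal stopping problem with random maturity of Bayraktar and Yao \cite{BY}. Let $\cP$ be a weakly compact set of probabilities on the space $\Omega$ of continuous paths, and let $\cT$ be the set of stopping times of the raw canonical filtration. The maturity $\tau_0$ is the first time a continuous index process $\sX$ reaches $0$, and the payoff is
$\sY_t=\one_{\{t<\tau_0\}}L_t+\one_{\{t\ge\tau_0\}}U_t$, with $L\le U$ bounded and uniformly continuous. The main result of \cite{BY}, Theorem 3.1 there, provides $(\hP_*,\ga_*)\in\cP\times\cT$ with
\begin{equation}\label{eq:main}
\sup_{(\hP,\ga)\in\cP\times\cT}\E_\hP[\sY_{\ga\wedge\tau_0}]
=\sup_{\hP\in\cP}\E_\hP[\sY_{\ga_*\wedge\tau_0}]
=\E_{\hP_*}[\sY_{\ga_*\wedge\tau_0}],
\end{equation}
and describes $\ga_*$ as a contact time between the payoff and a limit of Snell envelopes. The original proof combines a dynamic programming principle, Lipschitz approximations of $\tau_0$, a doubly indexed family of envelopes and continuous approximations of their contact times.

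Theorem \ref{thm:main} below is the same result, with the same hypotheses and the same $\ga_*$, and its proof needs none of these tools. The last sentence of assumption (P2) in \cite{BY}, which we call (P2b), implies that the modulus of continuity $\rho_0$ of $L$ and $U$ satisfies $\rho_0(x)=O(x^p)$ as $x\downarrow0$ for some $p>1$. By the classical subdivision argument for H\"older exponents above $1$, both processes are constant. They agree at the horizon, so every pair is optimal and $\ga_*=0$.

One might suspect that (P2b) is a technical slip, and that the real theorem is the one without it. That statement is false. In Example \ref{eg:sharp} all the other hypotheses hold, (P2b) holds with exponent $1$, and the supremum in \eqref{eq:main} is not attained. Every proof of the theorem must therefore use (P2b).

It remains to find a hypothesis that leaves room for non-constant payoffs. Theorem \ref{thm:usc} produces an optimal pair for any bounded upper semicontinuous payoff, without (P2b). We take a weak limit of the joint laws of nearly optimal stopping times and paths, and use the supermartingale property to replace the limiting random time by a contact time. No stopping time has to be approximated by continuous ones. Theorem \ref{thm:maturity} deduces \eqref{eq:main} provided that $U$ gains nothing from the delays of $\tau_0$ caused by arbitrarily small perturbations of the path. These two theorems are complements, and the proof of Theorem \ref{thm:main} does not use them.

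\no{\bf Relevant Literature.}
The closest work preceding \cite{BY} is that of Ekren, Touzi and Zhang \cite{ETZ}. They characterize the nonlinear Snell envelope for a deterministic maturity and for the exit time from a convex domain. Their random maturity theorem gives an optimal stopping time and does not assert that an optimal probability exists, so it is consistent with Example \ref{eg:sharp}. Our Proposition \ref{prop:snell} follows their dynamic programming argument, which is also used in \cite[Section 4]{BY}. Theorem 3.1 of \cite{BY} is applied to a robust Dynkin game in \cite{RDG}. The Lipschitz hitting times of \cite{BY}, which inspired \cite{EZ}, do not depend on (P2b). We know of no other proof of that theorem, and of no earlier mention of the degeneracy of its hypotheses.

Compactifying stopping times through joint laws goes back to Baxter and Chacon \cite{BC}. For control problems the compactification method is developed in \cite{EHJ,HL,ET}. Pennanen and Perkki\"o \cite{PP} use compactness to treat semicontinuous rewards under a single probability. The instability of exit times under degenerate dynamics, which drives our example, is well known; see \cite{BP,EZ}. Song \cite{Song} and Liu \cite{Liu} give conditions that exclude it under nonlinear expectations.

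Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} states the hypotheses, the main theorem and the counterexample. Sections \ref{sec:usc} and \ref{sec:maturity} state the results for non-constant payoffs, and all proofs are collected in Section \ref{sec:proofs}. Hypotheses and numbering from \cite{BY} refer to its arXiv version.

\section{Notation and Preliminaries}\label{sec:prelim}

Fix $d\in\mathbb{N}$ and $T\in(0,\infty)$. For $t\in[0,T]$, let $\Omega^t$ be the space of continuous $\om:[t,T]\to\mathbb{R}^d$ with $\om(t)=0$, under the uniform norm. Write $B^t$ for its canonical process, $\{\cF^t_s\}_{s\in[t,T]}$ for the raw filtration of $B^t$, and $\cT^t$ for the $[t,T]$-valued stopping times of this filtration. Put
\[
\|\om\|_{t,s}:=\sup_{r\in[t,s]}|\om(r)|,\qquad
O^s_\delta(\om):=\{\om'\in\Omega^t:\|\om'-\om\|_{t,s}<\delta\}.
\]
The superscript $t=0$ is omitted, $\mathbf{0}$ is the null path, and $\inf\emptyset:=\infty$.

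A \emph{modulus} is a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0+)=0$. The class $\fM$ consists of the moduli for which
\begin{equation}\label{eq:growth}
\rho(x)\le C(x^{p_1}\vee x^{p_2}),\qquad x\ge0,
\end{equation}
holds with some $C>0$ and $0<p_1\le p_2$. On $\Lambda:=[0,T]\times\Omega$ we use the pseudometric
\[
\dd\big((t,\om),(s,\om')\big):=|t-s|+\|\om(\cdot\wedge t)-\om'(\cdot\wedge s)\|_{0,T}.
\]
A process $X$ \emph{has modulus} $\rho$ if $|X_t(\om)-X_s(\om')|\le\rho\big(\dd((t,\om),(s,\om'))\big)$ on $\Lambda\times\Lambda$. Continuity and semicontinuity of processes refer to $\dd$. Since each path is uniformly continuous,
\begin{equation}\label{eq:conv}
\dd\big((t_n,\om_n),(t,\om)\big)\to0
\quad\Longleftrightarrow\quad
t_n\to t\ \text{ and }\ \|\om_n-\om\|_{0,t_n}\to0 .
\end{equation}
In particular, the product topology of $\Lambda$ is finer than that of $\dd$.

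If $D\subset\Lambda$ is $\dd$-closed, then $\sigma_D(\om):=\inf\{t:(t,\om)\in D\}$ satisfies
\begin{equation}\label{eq:debut}
\{\sigma_D\le t\}\ \text{is closed and belongs to }\cF_t,\qquad t\in[0,T].
\end{equation}
Indeed, this set is the projection of $D\cap([0,t]\times\Omega)$ along a compact factor, and it contains $\om$ if and only if it contains $\om(\cdot\wedge t)$.

\subsection{Shifted Processes and Conditional Distributions}

Let $t\le s$, $\om\in\Omega^t$ and $\tom\in\Omega^s$. The path $\om\otimes_s\tom$ equals $\om$ on $[t,s]$ and $\om(s)+\tom$ on $[s,T]$. The path $\Pi^t_s\om\in\Omega^s$ is the restriction of $\om-\om(s)$ to $[s,T]$. For a random variable $\xi$ on $\Omega^t$ we set $\xi^{s,\om}(\tom):=\xi(\om\otimes_s\tom)$, and we shift sets and processes in the same way. If $\ga\in\cT^t$ and $\ga\ge s$, then $\ga^{s,\om}\in\cT^s$. If $\ga\in\cT^s$, then $\ga\circ\Pi^t_s\in\cT^t$.

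For a probability $\hP$ on $\Omega^t$, let $\hP^{s,\om}$ be a regular conditional distribution of $\Pi^t_s$ given $\cF^t_s$ (see \cite{SV}). For bounded Borel $\xi$,
\begin{equation}\label{eq:rcpd}
\E_\hP[\xi\,|\,\cF^t_s](\om)=\E_{\hP^{s,\om}}[\xi^{s,\om}]\qquad\text{for $\hP$-a.e. }\om .
\end{equation}

\section{Main Results}\label{sec:main}

The setting of this section is that of \cite[Section 3]{BY}. The index process $\sX$ has continuous paths, starts from $\sX_0>0$ and satisfies
\begin{equation}\label{eq:index}
|\sX_t(\om)-\sX_t(\om')|\le\rho_\sX(\|\om-\om'\|_{0,t}),\qquad t\in[0,T],\ \om,\om'\in\Omega,
\end{equation}
for some modulus $\rho_\sX$. It is continuous by \eqref{eq:conv}. By \eqref{eq:debut}, the maturity
\[
\tau_0:=\inf\{t\in[0,T]:\sX_t\le0\}\wedge T
\]
is a stopping time that is lower semicontinuous on $\Omega$. It is strictly positive.

\subsection{Assumptions on the Payoff Processes}

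The processes $L$ and $U$ are real-valued and bounded, and satisfy the following conditions.

\no{\bf (A1)} Both have a modulus $\rho_0\in\fM$.

\no{\bf (A2)} $L\le U$ on $\Lambda$, and $L_T=U_T$ on $\Omega$.

\no The payoff and the stopped payoff are
\[
\sY_t:=\one_{\{t<\tau_0\}}L_t+\one_{\{t\ge\tau_0\}}U_t,\qquad \wh\sY_t:=\sY_{t\wedge\tau_0}.
\]

\subsection{Assumptions on the Probability Class}

For each $t\in[0,T]$, let $\cP_t$ be a nonempty set of probabilities on $\Omega^t$. Conditions (P2a) and (P2b) below are the two sentences of assumption (P2) in \cite{BY}, and (P2) stands for both together.

\no{\bf (P1)} $\cP:=\cP_0$ is weakly compact.

\no{\bf (P2a)} To each $\rho\in\fM$ there corresponds $\wh\rho\in\fM$ such that, for all $t\in[0,T)$ and $\delta>0$,
\begin{equation}\label{eq:P2}
\sup_{(\hP,\zeta)\in\cP_t\times\cT^t}
\E_\hP\Big[\rho\Big(\delta+\sup_{r\in[\zeta,(\zeta+\delta)\wedge T]}|B^t_r-B^t_\zeta|\Big)\Big]\le\wh\rho(\delta).
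\end{equation}

\no{\bf (P2b)} The function $\wh\rho_0$ corresponding to $\rho_0$ obeys \eqref{eq:growth} with a constant $\wh C$ and exponents $1<\wh p_1\le\wh p_2$.

\no{\bf (P3)} For $t<s$ and $\hP\in\cP_t$, we have $\hP^{s,\om}\in\cP_s$ for all $\om$ in a set of full measure for some extension of $\hP$.

\no{\bf (P4)} Let $Y$ be a bounded process with a modulus in $\fM$, let $\wp\in\cT$ be Lipschitz on $\Omega$, and put $\wh Y:=Y_{\cdot\wedge\wp}$. Then there is a modulus $\ol\rho_Y$ with the following property. Let $t<s$, $\om\in\Omega$, $\hP\in\cP_t$, and let $\delta>0$ be rational. Let $\cA_0,\dots,\cA_\lambda\in\cF^t_s$ partition $\Omega^t$, where for $j\ge1$ we have $\cA_j\subset O^s_{\delta_j}(\tom_j)$ with $\tom_j\in\Omega^t$ and rational $\delta_j\in(0,\delta]$. Given $\hP_1,\dots,\hP_\lambda\in\cP_s$, some $\wh\hP\in\cP_t$ satisfies:
\begin{itemize}
\item[(i)] $\wh\hP(A\cap\cA_0)=\hP(A\cap\cA_0)$ for $A\in\cF^t_T$;
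\item[(ii)] for $j\ge1$, $A\in\cF^t_s$ and $\ga\in\cT^s$, we have $\wh\hP(A\cap\cA_j)=\hP(A\cap\cA_j)$ and
\[
\E_{\wh\hP}\Big[\one_{A\cap\cA_j}\wh Y^{t,\om}_{\ga\circ\Pi^t_s}\Big]
\ge\int_{A\cap\cA_j}\Big(\E_{\hP_j}\big[\wh Y^{s,\om\otimes_t\tom}_\ga\big]-\ol\rho_Y(\delta)\Big)\,\hP(d\tom).
\]
\end{itemize}

The nonlinear expectation of a bounded Borel random variable $\xi$ and the Snell envelope of a bounded Borel process $Y$ are
\[
\oE_t[\xi](\om):=\sup_{\hP\in\cP_t}\E_\hP[\xi^{t,\om}],\qquad
\cS(Y)_t(\om):=\sup_{(\hP,\ga)\in\cP_t\times\cT^t}\E_\hP[Y^{t,\om}_\ga].
\]
The optimal stopping time of \cite[Proposition 5.3(4)]{BY} is defined through the processes
\[
\sY^n_t:=\one_{\{t\le\wp_n\}}L_t+\one_{\{t>\wp_n\}}U_{\wp_n},\qquad \sZ^n:=\cS(\sY^n),
\]
for a particular sequence of stopping times $\wp_n\uparrow\tau_0$. We allow an arbitrary sequence $\{\wp_n\}\subset\cT$, so the following statement includes \cite[Theorem 3.1]{BY} in full.

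\begin{thm}\label{thm:main}
Assume \eqref{eq:index}, {\rm(A1)}, {\rm(A2)} and {\rm(P1)--(P4)}. Then $\sZ:=\lim_n\sZ^n$ exists and is a continuous adapted process,
\begin{equation}\label{eq:gamma}
\ga_*:=\inf\{t\in[0,T]:\sZ_t=\wh\sY_t\}=\inf\{t\in[0,\tau_0):\sZ_t=L_t\}\wedge\tau_0
\end{equation}
belongs to $\cT$, and \eqref{eq:main} holds for some $\hP_*\in\cP$. In fact $L$ and $U$ equal the same constant, $\ga_*=0$, and every $\hP_*\in\cP$ is optimal.
\end{thm}

The strict inequality $\wh p_1>1$ cannot be relaxed, even for a Lipschitz payoff without a jump and the exit time from a half-line.

\begin{eg}\label{eg:sharp}
Let $d=1$ and $T=2$, and let $\cP_t$ consist of all probabilities carried by the $1$-Lipschitz paths in $\Omega^t$. Put
\[
\sX_t:=1-B_t,\qquad L_t=U_t:=t+\big(B^+_{t\wedge1}\wedge1\big).
\]
Then \eqref{eq:index}, {\rm(A1)}, {\rm(A2)}, {\rm(P1)}, {\rm(P2a)}, {\rm(P3)} and {\rm(P4)} hold, with $\rho_0(x)=x$ and $\wh\rho_0(x)=2x$. The first supremum in \eqref{eq:main} equals $3$, and no pair attains it.
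\end{eg}

\begin{rem}
In \cite{BY}, condition {\rm(P2b)} serves to make $\sum_i\wh\rho_0\big(\frac{2T}{i+3}\big)$ finite. Assuming only this summability does not enlarge the class of payoffs. Since $\rho_0\le\wh\rho_0$ and $\rho_0$ is monotone, it gives $i\rho_0\big(\frac{2T}{i+3}\big)\to0$ and hence $\rho_0(x)=o(x)$, which is all that our proof needs.
\end{rem}

\section{Optimal Stopping with Upper Semicontinuous Payoff}\label{sec:usc}

In this section and the next, (P2b) is not assumed. We need only the following facts about Snell envelopes.

\begin{prop}\label{prop:snell}
Assume {\rm(P2a)}, {\rm(P3)} and {\rm(P4)}, and let $Y$ be a bounded Lipschitz process. Then $\cS(Y)$ is a bounded, uniformly continuous process that dominates $Y$ and is a supermartingale under every $\hP\in\cP$.
\end{prop}

If $Y$ is bounded and upper semicontinuous, the usual sup-convolutions
\[
Y^k_t(\om):=\sup_{(s,\om')\in\Lambda}\big\{Y_s(\om')-k\,\dd\big((t,\om),(s,\om')\big)\big\},\qquad k\in\mathbb{N},
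\]
are Lipschitz, are uniformly bounded and decrease to $Y$. Their envelopes $Z^k:=\cS(Y^k)$ therefore decrease to a process $Z\ge Y$.

\begin{thm}\label{thm:usc}
Assume {\rm(P1)}, {\rm(P2a)}, {\rm(P3)} and {\rm(P4)}, and let $Y$ be a bounded upper semicontinuous process. There is $(\hP_*,\ga_*)\in\cP\times\cT$ such that
\[
\sup_{(\hP,\ga)\in\cP\times\cT}\E_\hP[Y_\ga]=Z_0=\E_{\hP_*}[Y_{\ga_*}]
\qquad\text{and}\qquad
\ga_*=\min\{t:Z_t=Y_t\}\quad\hP_*\text{-a.s.}
\]
\end{thm}

\section{Optimal Stopping with Random Maturity and Non-constant Payoff}\label{sec:maturity}

Here $\tau_0\in\cT$ may be any lower semicontinuous stopping time, such as the hitting time of Section \ref{sec:main}. Let
\[
\ol\tau_0(\om):=\lim_{\delta\downarrow0}\ \sup\{\tau_0(\om'):\|\om'-\om\|_{0,T}<\delta\}.
\]
In Example \ref{eg:sharp}, an arbitrarily small perturbation of the path $t\mapsto t\wedge1$ moves the maturity from $1$ to $2$, and $U$ grows in between. The following condition rules out such gains.

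\no{\bf (A3)} For every $\hP\in\cP$, it holds $\hP$-a.s. that $U_t\le U_{\tau_0}$ for all $t\in[\tau_0,\ol\tau_0]$.

\begin{thm}\label{thm:maturity}
Assume {\rm(A1)--(A3)}, {\rm(P1)}, {\rm(P2a)}, {\rm(P3)} and {\rm(P4)}. Then \eqref{eq:main} holds for some $(\hP_*,\ga_*)\in\cP\times\cT$.
\end{thm}

\begin{rem}
{\rm(1)} Condition {\rm(A3)} holds for every $\tau_0$ if $U$ is nonincreasing in time. In particular it holds under the hypotheses of Theorem \ref{thm:main}.

\no{\rm(2)} It holds for every $U$ if $\tau_0$ is continuous at $\hP$-a.e.\ path for each $\hP\in\cP$. Thus Theorem \ref{thm:maturity} also gives the optimal pair of \cite[Theorem 4.1]{BY}, where the maturity is Lipschitz and $L=U$.

\no{\rm(3)} For the hitting time of Section \ref{sec:main}, the time $\tau_0':=\inf\{t:\sX_t<0\}\wedge T$ is upper semicontinuous, so $\tau_0\le\ol\tau_0\le\tau_0'$. Hence {\rm(A3)} holds if $\tau_0=\tau_0'$ a.s.\ under each $\hP\in\cP$. Liu \cite[Section 3]{Liu} proves identities of this type for nondegenerate semimartingales and domains with an exterior ball condition.

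\no{\rm(4)} Example \ref{eg:sharp} excludes an optimal pair, but $\ga_*\equiv2$ satisfies the first equality of \eqref{eq:main} there. We make no general claim about that equality alone when both {\rm(P2b)} and {\rm(A3)} are dropped.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Results in Section \ref{sec:main}}

\no{\bf Proof of Theorem \ref{thm:main}:}
As $\rho_0$ is nondecreasing, \eqref{eq:P2} and (P2b) give
\[
\rho_0(\delta)\le\wh\rho_0(\delta)\le\wh C\delta^{\wh p_1},\qquad 0<\delta\le1 .
\]
Since $\wh p_1>1$, we have $n\rho_0(a/n)\to0$ for every $a\ge0$.

Fix $(t,\om)\in\Lambda$. Join $(0,\mathbf{0})$ to $(t,\mathbf{0})$ through the points $(\frac in t,\mathbf{0})$, and then $(t,\mathbf{0})$ to $(t,\om)$ through the points $(t,\frac in\om)$, $i=0,\dots,n$. Consecutive points are at $\dd$-distance $t/n$ in the first chain and $\|\om\|_{0,t}/n$ in the second. By (A1),
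\[
|L_t(\om)-L_0(\mathbf{0})|\le n\rho_0(t/n)+n\rho_0\big(\|\om\|_{0,t}/n\big)\longrightarrow0 .
\]
So $L$ is constant, and likewise $U$. By (A2) they equal the same constant $c$.

Consequently $\sY$, $\wh\sY$, $\sY^n$, $\sZ^n$ and $\sZ$ are all identically $c$. Both expressions in \eqref{eq:gamma} equal $0$, and for any $\hP_*\in\cP$ all three terms of \eqref{eq:main} equal $c$. \qed

\medskip
\no{\bf Proof of Example \ref{eg:sharp}:}
{\bf 1)} {\it The hypotheses.}
Conditions \eqref{eq:index}, (A1) and (A2) are immediate, with $\rho_\sX(x)=\rho_0(x)=x$. Let $K_t$ be the set of $1$-Lipschitz paths in $\Omega^t$. It is compact by the Arzel\`a--Ascoli theorem, which gives (P1). On $K_t$ the inner supremum in \eqref{eq:P2} is at most $\delta$, so (P2a) holds with $\wh\rho(\delta)=\rho(2\delta)$. The inclusion $\Pi^t_sK_t\subset K_s$ gives (P3). For (P4), take
\[
\wh\hP(A):=\hP(A\cap\cA_0)+\sum_{j=1}^\lambda\int_{\cA_j}\hP_j(A^{s,\tom})\,\hP(d\tom).
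\]
This probability lies in $\cP_t$, because a concatenation of $1$-Lipschitz paths is $1$-Lipschitz. It satisfies (i), and it satisfies (ii) with equality and no error term.

\no{\bf 2)} {\it The supremum is not attained.}
If $\ga\wedge\tau_0<2$, then $\sY_{\ga\wedge\tau_0}<3$. If $\ga\wedge\tau_0=2$, then $\tau_0>1$, so $B_1<1$ and again $\sY_{\ga\wedge\tau_0}<3$. Hence $\E_\hP[\sY_{\ga\wedge\tau_0}]<3$ for every pair $(\hP,\ga)$.

For $a\in(0,1)$, the path $t\mapsto a(t\wedge1)$ belongs to $K_0$ and never reaches $1$. Its Dirac mass, together with $\ga\equiv2$, has expected payoff $2+a$. Letting $a\uparrow1$ shows that the supremum is $3$. \qed

\subsection{Proofs of Results in Section \ref{sec:usc}}

\no{\bf Proof of Proposition \ref{prop:snell}:}
Let $Y$ be $\kappa$-Lipschitz with $|Y|\le M$, and put $V:=\cS(Y)$. Stopping at once shows that $Y\le V\le M$. For $r\ge t$, the points $(r,\om\otimes_t\tom)$ and $(r,\om'\otimes_t\tom)$ are at distance $\|\om-\om'\|_{0,t}$. Hence
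\begin{equation}\label{eq:lip}
|Y^{t,\om}_\ga-Y^{t,\om'}_\ga|\le\kappa\|\om-\om'\|_{0,t}\quad(\ga\in\cT^t),
\qquad
|V_t(\om)-V_t(\om')|\le\kappa\|\om-\om'\|_{0,t}.
\end{equation}
In particular $V$ is adapted. Let $\wh\varrho$ correspond in (P2a) to $\varrho(x):=x$. We claim that
\begin{equation}\label{eq:dpp}
\oE_t[V_s]\le V_t\le\oE_t[V_s]+\kappa\wh\varrho(s-t),\qquad t<s .
\end{equation}
Fix $t<s$, $\om\in\Omega$ and $\hP\in\cP_t$.

\no{\bf 1)} {\it The first inequality.}
Let $\delta>0$ be rational. Since $\Omega^t$ is separable, it has a partition $\cA_0,\dots,\cA_\lambda\in\cF^t_s$ with $\hP(\cA_0)<\delta$ and $\cA_j\subset O^s_\delta(\tom_j)$ for $j\ge1$. Choose $(\hP_j,\ga_j)\in\cP_s\times\cT^s$ that is $\delta$-optimal for $V_s(\om\otimes_t\tom_j)$. By \eqref{eq:lip},
\[
\E_{\hP_j}\big[Y^{s,\om\otimes_t\tom}_{\ga_j}\big]\ge V_s(\om\otimes_t\tom)-(2\kappa+1)\delta,\qquad\tom\in\cA_j .
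\]
Take $\wh\hP$ from (P4) with $\wp\equiv T$, and put $\ga:=s\one_{\cA_0}+\sum_{j\ge1}\one_{\cA_j}\,\ga_j\circ\Pi^t_s\in\cT^t$. Then
\[
V_t(\om)\ge\E_{\wh\hP}[Y^{t,\om}_\ga]\ge\E_\hP[V^{t,\om}_s]-(2\kappa+1+2M)\delta-\ol\rho_Y(\delta).
\]
Let $\delta\downarrow0$ and take the supremum over $\hP$.

\no{\bf 2)} {\it The second inequality.}
Let $\ga\in\cT^t$. Since $0\le\ga\vee s-\ga\le s-t$, condition (P2a) gives
\[
\E_\hP[Y^{t,\om}_\ga]\le\E_\hP[Y^{t,\om}_{\ga\vee s}]+\kappa\wh\varrho(s-t).
\]
By \eqref{eq:rcpd} and (P3), $\E_\hP[Y^{t,\om}_{\ga\vee s}\,|\,\cF^t_s]\le V^{t,\om}_s$ almost surely under an extension of $\hP$. Both sides are Borel, so this holds $\hP$-a.s. Taking expectations and then the supremum over $(\hP,\ga)$ proves \eqref{eq:dpp}.

\no{\bf 3)} {\it Conclusion.}
For $\om'\in\Omega$ and $\tom\in\Omega^t$ we have $\|\om\otimes_t\tom-\om'\|_{0,s}\le\dd((t,\om),(s,\om'))+\|\tom\|_{t,s}$. Together with \eqref{eq:lip}, \eqref{eq:dpp} and (P2a), this yields
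\[
|V_t(\om)-V_s(\om')|\le\kappa\,\dd\big((t,\om),(s,\om')\big)+2\kappa\wh\varrho(s-t),
\]
so $V$ is uniformly continuous. Finally, for $\hP\in\cP$, \eqref{eq:rcpd}, (P3) and \eqref{eq:dpp} give $\E_\hP[V_s\,|\,\cF_t]\le\oE_t[V_s]\le V_t$, $\hP$-a.s. \qed

\medskip
\no{\bf Proof of Theorem \ref{thm:usc}:}
Since $Y\le Y^k$ for all $k$, every pair satisfies $\E_\hP[Y_\ga]\le Z_0$. We construct a pair that attains $Z_0$.

\no{\bf 1)} {\it A limit of joint laws.}
Give $\Lambda$ the product topology and denote its coordinates by $(\theta,B)$. Functions on $\Omega$ are regarded as functions of $B$. Choose $(\hP_k,\ga_k)\in\cP\times\cT$ with $\E_{\hP_k}[Y^k_{\ga_k}]\ge Z_0-1/k$, and let $\hQ_k$ be the law of $(\ga_k,B)$ under $\hP_k$.

By (P1) and Prokhorov's theorem, $\{\hQ_k\}$ is tight. After passing to a subsequence and relabelling, we may assume that $\hQ_k$ converges weakly to some $\hQ$ and that
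\begin{equation}\label{eq:rate}
Z^k_0\le Z_0+4^{-k},\qquad k\in\mathbb{N}.
\end{equation}
The law $\hP_*$ of $B$ under $\hQ$ belongs to $\cP$ by (P1). For $m\le k$ we have $\E_{\hQ_k}[Y^m_\theta]\ge Z_0-1/k$. Letting $k\to\infty$ and then $m\to\infty$ gives $\E_\hQ[Y_\theta]\ge Z_0$.

\no{\bf 2)} {\it The supermartingale property passes to the limit.}
Let $t<s$, and let $f\ge0$ be bounded and continuous on $\Lambda$. The variable $f(\ga_k\wedge t,B_{\cdot\wedge t})$ is $\cF_t$-measurable, so Proposition \ref{prop:snell} gives
\[
\E_{\hQ_k}\big[f(\theta\wedge t,B_{\cdot\wedge t})\,(Z^m_s-Z^m_t)\big]\le0 .
\]
The integrand is bounded and continuous, so the inequality also holds under $\hQ$. Thus $Z^m$ is a $\hQ$-supermartingale for $\cG_t:=\sigma(\theta\wedge t,B_{\cdot\wedge t})$. Being bounded and continuous, it remains one for the right-continuous filtration $\{\cG_{t+}\}$, where $\cG_{T+}:=\cG_T$.

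Since $\{\theta<t\}\in\cG_t$, the coordinate $\theta$ is a stopping time of $\{\cG_{t+}\}$, and so is every $\zeta\in\cT$. Step 1 and optional sampling yield
\begin{equation}\label{eq:chain}
Z_0\le\E_\hQ[Y_\theta]\le\E_\hQ[Z^m_\theta]\le\E_\hQ[Z^m_{\zeta\wedge\theta}]\le Z^m_0,\qquad \zeta\in\cT .
\end{equation}
Letting $m\to\infty$ and recalling that $Z\ge Y$, we obtain
\begin{equation}\label{eq:contact}
Z_\theta=Y_\theta\quad\hQ\text{-a.s.},\qquad\qquad \E_\hQ[Z_{\zeta\wedge\theta}]=Z_0\quad\text{for all }\zeta\in\cT .
\end{equation}
It remains to show that the first contact time of $Z$ and $Y$ is a.s.\ attained and a.s.\ equal to a stopping time of the raw filtration.

\no{\bf 3)} {\it Uniform convergence on $[0,\theta]$.}
For $l>k$, the process $Z^k-Z^l$ is nonnegative and continuous. Let $\zeta:=\inf\{t:Z^k_t-Z^l_t\ge2^{-k}\}\wedge T\in\cT$. By \eqref{eq:chain} and \eqref{eq:rate},
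\[
2^{-k}\,\hQ\Big(\sup_{t\le\theta}(Z^k_t-Z^l_t)>2^{-k}\Big)
\le\E_\hQ\big[Z^k_{\zeta\wedge\theta}-Z^l_{\zeta\wedge\theta}\big]
\le Z^k_0-Z_0\le4^{-k}.
\]
Let $l\to\infty$ and apply the Borel--Cantelli lemma. We find that $\hQ$-a.s.\ there is a finite $N$ with
\begin{equation}\label{eq:unif}
Z^k_t-Z_t\le2^{-k}\qquad\text{for all }k\ge N\text{ and }t\le\theta .
\end{equation}

\no{\bf 4)} {\it The optimal stopping time.}
Each $Z^k-Y$ is lower semicontinuous, so the sets
\[
D_n:=\{(t,\om)\in\Lambda:Z^k_t(\om)-Y_t(\om)\le2^{-k}\text{ for all }k\ge n\}
\]
are $\dd$-closed. Put $\sigma_n:=\sigma_{D_n}$. If the sequence $\{\sigma_n(\om)\}$ is eventually constant and finite, let $\ga_*(\om)$ be its eventual value. Otherwise let $\ga_*(\om):=T$. By \eqref{eq:debut}, for $t<T$,
\[
\{\ga_*\le t\}=\bigcup_{n}\bigcap_{m\ge n}\{\sigma_m=\sigma_n\le t\}\in\cF_t ,
\]
so $\ga_*\in\cT$.

Consider a point of $\Lambda$ at which $Z_\theta=Y_\theta$ and \eqref{eq:unif} hold. For $n\ge N$ and $t\le\theta$, we have $(t,B)\in D_n$ if and only if $Z_t=Y_t$. Indeed, ``only if'' follows by letting $k\to\infty$, and ``if'' follows from \eqref{eq:unif}. As $D_n$ is closed and contains $(\theta,B)$, we get $\sigma_n=\min\{t:Z_t=Y_t\}\le\theta$ for all $n\ge N$. Hence
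\[
\ga_*=\min\{t:Z_t=Y_t\}\le\theta\qquad\hQ\text{-a.s.}
\]
The equality here involves only $B$, so it holds $\hP_*$-a.s., as one sees by projecting a $\sigma$-compact set of full $\hQ$-measure on which it holds. Finally, by \eqref{eq:contact},
\[
\E_{\hP_*}[Y_{\ga_*}]=\E_\hQ[Z_{\ga_*\wedge\theta}]=Z_0 ,
\]
which completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:maturity}}

Let $Y\ge\wh\sY$ be the upper semicontinuous envelope of $\wh\sY$ for $\dd$. Fix a path $\om$ at which the inequality in (A3) holds. We show that $Y_t(\om)=\wh\sY_t(\om)$ for every $t$.

Choose $(t_n,\om_n)\to(t,\om)$ for $\dd$ such that $\wh\sY_{t_n}(\om_n)\to Y_t(\om)$. Since $\wh\sY$ is adapted, we may replace $\om_n$ by $\om_n\otimes_{t_n}\Pi^0_{t_n}\om$. By \eqref{eq:conv}, $\om_n$ then converges to $\om$ uniformly. As $\tau_0$ is lower semicontinuous, along a subsequence $\tau_0(\om_n)$ converges to some $s\in[\tau_0(\om),\ol\tau_0(\om)]$.

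If $t<\tau_0(\om)$, then $t_n<\tau_0(\om_n)$ for large $n$, so
\[
Y_t(\om)=\lim_nL_{t_n}(\om_n)=L_t(\om)=\wh\sY_t(\om).
\]
If $t\ge\tau_0(\om)$, then $t\wedge s\in[\tau_0(\om),\ol\tau_0(\om)]$, and (A2) and (A3) give
\[
Y_t(\om)\le\lim_nU_{t_n\wedge\tau_0(\om_n)}(\om_n)=U_{t\wedge s}(\om)\le U_{\tau_0(\om)}(\om)=\wh\sY_t(\om).
\]

Therefore $\E_\hP[Y_\ga]=\E_\hP[\sY_{\ga\wedge\tau_0}]$ for all $(\hP,\ga)\in\cP\times\cT$. The pair that Theorem \ref{thm:usc} provides for $Y$ makes the outer terms of \eqref{eq:main} equal, and the middle term lies between them. \qed

\end{document}
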